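# A Counterexample to Lindqvist's Conjecture on Eigenfunctions of the $p$-Laplacian in Every Dimension $d\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concavity is one of the basic qualitative properties of ground states. On a convex domain the first eigenfunction $u$ of the $p$-Laplacian is log-concave, and the largest $\alpha$ for which $u^\alpha$ is concave measures the strength of this property. Lindqvist conjectured that balls have the largest exponent, and it was recently proved that they are strict local maximizers. In this paper we show that the conjecture is false in every dimension $d\ge3$ when $p$ is large. We first prove a maximum principle which reduces the concavity of $u^\alpha$ to an estimate on a shell. Then we construct nearly round domains together with approximate eigenfunctions of high accuracy, and use the Rayleigh quotient to transfer their second derivatives to the true eigenfunctions. The resulting exponents exceed $4/5$ in every dimension, whereas the exponent of the ball tends to a limit which is smaller than $7/10$ and at most $4/(d+1)$.

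## 1. Introduction

The shape of a ground state reflects the shape of its domain. For the Laplacian, Brascamp and Lieb [4] proved that the first Dirichlet eigenfunction of a convex domain is log-concave. Korevaar [10] and Kennington [9] developed maximum principles for concavity, and Sakaguchi [13] extended log-concavity to the $p$-Laplacian. Later approaches use convex envelopes [2] and convex conjugates [5].

A much more delicate problem is to determine which positive powers of the eigenfunction are concave. Lindqvist [12] conjectured that, among all convex domains, the ball admits the largest such power. Recently, Squassina [14] proved that the ball is a strict local maximizer for every $1<p<\infty$ and $d\ge2$. For the Laplacian he also obtained global optimality within a class of symmetric domains in dimensions three and four. We are not aware of a published counterexample in any dimension.

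The aim of this paper is to disprove the conjecture in every dimension $d\ge3$. Our starting point is the well-known fact that, for large $p$, solutions of $p$-Laplace equations resemble distance functions and their flux is transported along straight rays [3, 6, 8]. In a ball all rays leave from one point, and their spreading in $d-1$ directions weakens concavity. We deform the ball slightly, so that the rays leave from a small flat disc and each of them spreads rapidly in at most one direction.

Our main contributions are:

1. We prove that power concavity only has to be checked on a shell, away from the maximum point and from the boundary (Proposition 3.2).
2. We construct smooth, strictly convex domains whose concavity exponents we can compute in the limit $p\to\infty$ (Theorem 5.5).
3. We deduce that for every $d\ge3$ and all $p\ge p_0(d)$ there is a convex domain with exponent larger than $4/5$, while the ball has exponent smaller than $7/10$ (Theorem 5.6). The conjecture fails even if a dimension-free factor is allowed.

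## 2. Setting and Definitions

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain and let $u>0$ be its first eigenfunction,
$$-\Delta_pu=\lambda u^{p-1}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
The eigenvalue $\lambda$ is the minimum of the Rayleigh quotient $\int|\nabla\varphi|^p/\int|\varphi|^p$ on $W_0^{1,p}(\Omega)$, and $u$ is unique up to a factor.

All our domains are smooth with positive principal curvatures. In this case $u$ is log-concave [13], belongs to $C^1(\overline\Omega)$ [11], and has nonzero gradient on $\partial\Omega$ [15]. By Schauder theory [7], $u$ is smooth wherever $\nabla u\ne0$, and $C^2$ up to the boundary near $\partial\Omega$.

**Concavity exponent.** We define
$$\alpha_p(\Omega):=\sup\{\alpha>0: u^\alpha\text{ is concave}\},\qquad \sup\emptyset:=0 .$$
This number is invariant under dilations. *Lindqvist's conjecture* states that $\alpha_p(\Omega)\le\alpha_p(B^d)$, where $B^d$ is a ball.

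**Logarithmic form.** Let $v=-\log u$, $q=\nabla v$, $\Lambda=(\lambda/(p-1))^{1/p}$ and $z=(|q|/\Lambda)^p$. Where $q\neq0$, the eigenproblem reads
$$\operatorname{tr}\big(A(q)\nabla^2v\big)=\frac{(p-1)|q|^2}{k(|q|)},\qquad A(q)=I+(p-2)\frac{q\otimes q}{|q|^2},\qquad k(r)=\frac{r^p}{\Lambda^p+r^p}. \tag{2.1}$$
At such points we define the *pointwise exponent*
$$\sigma:=\inf\{\nabla^2v(e,e): q\cdot e=1\}.$$
If $\nabla^2v>0$, then $1/\sigma=q^T(\nabla^2v)^{-1}q$.

The function $u^\alpha$ is concave if and only if $\sigma\ge\alpha$ wherever $q\ne0$. Indeed, $\nabla^2u^\alpha=\alpha u^\alpha(\alpha\, q\otimes q-\nabla^2v)$ at these points. The remaining points form the convex set on which the $C^1$ function $u^\alpha$ is maximal.

**Picone's identity.** For positive functions $\varphi,\psi$ it holds [1]
$$|\nabla\varphi|^p-\nabla\Big(\frac{\varphi^p}{\psi^{p-1}}\Big)\cdot|\nabla\psi|^{p-2}\nabla\psi=\varphi^p\,\mathcal B(\nabla\log\varphi,\nabla\log\psi), \tag{2.2}$$
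where $\mathcal B(a,b)=|a|^p-|b|^p-p|b|^{p-2}b\cdot(a-b)$. For $p\ge2$ one has
$$\mathcal B(a,b)\ge \frac p6\,|a|^{p-2}\min\{|a-b|,|a|/p\}^2. \tag{2.3}$$
To see this, note that $\mathcal B(a,b)\ge p|a-b|^2\int_0^1 s\,|a+s(b-a)|^{p-2}\,ds$ by Taylor's formula, and keep only those $s$ with $s|a-b|\le|a|/p$.

**Conventions.** Throughout, $p$ is large. The constants $c,C>0$ may depend on $d$ and on a parameter $E$ introduced below, but not on $p$. We write $p^{o(1)}$ for a quantity which is $O(p^\gamma)$ for every $\gamma>0$.

## 3. Reduction to a Shell

In this section we show that small and very large gradients can be ignored. We normalize $\max u=1$, so that $v\ge0$. By convexity,
$$v\le|q|\operatorname{diam}\Omega. \tag{3.1}$$

### 3.1. The convex conjugate

Let $w(q)=\sup_{X\in\Omega}\,(q\cdot X-v(X))$ for $q\in\mathbb R^d$, and for $0<h<1$ put
$$\Delta_h(q):=w((1+h)q)+w((1-h)q)-2w(q).$$

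**Lemma 3.1.** *Let $\mathcal O=\{r_1<|q|<r_2\}$ with $0<r_1<r_2\le\infty$. Assume that $\nabla^2v>0$ and $\sigma\ge1/M$ at all points whose gradient lies in $\mathcal O$. Then $\Delta_h(q)\le-M\log(1-h^2)$ whenever $(1\pm h)q\in\mathcal O$.*

*Proof.* Since $v\to\infty$ at $\partial\Omega$, every $q\in\mathcal O$ is attained by $\nabla v$. The preimage is convex and $\nabla^2v>0$ on it, so it is a single point. By the inverse function theorem, $w$ is smooth on $\mathcal O$ and $q^T\nabla^2w(q)\,q=1/\sigma\le M$. Hence $s\mapsto w(sq)+M\log s$ is concave on $[1-h,1+h]$. ∎

Near $\partial\Omega$ the form $-\nabla^2u$ is bounded and uniformly positive on $(\nabla u)^\perp$. Since $\nabla^2v=q\otimes q-\nabla^2u/u$, it follows that $\nabla^2v>0$ and $\sigma=1+O(u)$ there. Thus, for every $M>1$, Lemma 3.1 applies to all sufficiently large $|q|$.

### 3.2. A maximum principle

The following result uses a variant of Korevaar's concavity function [10], in which the weights of the two points do not match the weights of their values.

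**Proposition 3.2 (Reduction to a shell).** *Let $p$ be larger than an absolute constant, let $\Lambda\operatorname{diam}\Omega\le3$, and let $M>1$. Assume that $\nabla^2v>0$ and $\sigma\ge1/M$ on the set $\{1/4<z<2p^4\}$. Then*
$$\alpha_p(\Omega)\ge\big(M+150/p^2\big)^{-1}.$$

*Proof.* Put $\delta=150/p^2\le1$ and $b(s)=\delta/(1+s)$. For $X_1,X_2\in\Omega$ define
$$\bar X=\tfrac{1+h}2X_1+\tfrac{1-h}2X_2,\qquad C_h=2v(\bar X)-v(X_1)-v(X_2)+h^2b(v(\bar X)).$$
We claim that for all sufficiently small $h$
$$C_h\le-M\log(1-h^2)+\delta h^2\quad\text{on }\Omega\times\Omega. \tag{3.2}$$

With $q=\nabla v(\bar X)$, the definition of $w$ gives $C_h\le\Delta_h(q)+\delta h^2$. Hence (3.2) holds if $q=0$. By Lemma 3.1 it also holds if $1/2\le z(\bar X)\le p^4$, or if $|q|$ is large.

Suppose that (3.2) fails. By (3.1), $\bar X$ stays in a compact subset of $\Omega$ along a maximizing sequence. Then $v(X_1)$ and $v(X_2)$ stay bounded, so the maximum is attained. At a maximum point we have $0<z\le1/2$ or $z\ge p^4$, where $z=z(\bar X)$.

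Let $r=|q|$, $b'=b'(v(\bar X))$ and $\beta=1+h^2b'/2$. The first order conditions are
$$\nabla v(X_1)=(1+h)\beta q,\qquad\nabla v(X_2)=(1-h)\beta q .$$
In particular, $v$ is smooth near the three points and the matrix $A$ is the same at all of them.

Let $\gamma_1+\gamma_2=1$. We move $X_1$ with velocity $2\gamma_1e/(1+h)$ and $X_2$ with velocity $2\gamma_2e/(1-h)$, so that $\bar X$ has velocity $e$. Since $b''\ge0$, the second order condition yields
$$2\beta\,\nabla^2v(\bar X)\le\frac{4\gamma_1^2}{(1+h)^2}\nabla^2v(X_1)+\frac{4\gamma_2^2}{(1-h)^2}\nabla^2v(X_2).$$
We take the trace against $A(q)$ and use (2.1). With $k_1=k((1+h)\beta r)$, $k_2=k((1-h)\beta r)$ and $\gamma_i=k_i/(k_1+k_2)$, this gives
$$\tfrac12(k_1+k_2)\le\beta k(r). \tag{3.3}$$

On the other hand,
$$k=\frac z{1+z},\qquad rk'=\frac{pz}{(1+z)^2},\qquad r^2k''=rk'\,\frac{p-1-(p+1)z}{1+z},$$
and $|r^3k'''|\le C_p\min\{z,1/z\}$. Taylor's formula therefore shows
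$$\tfrac12(k_1+k_2)-\beta k(r)=\frac{h^2}2\Big(r^2k''-|b'|\,rk'+|b'|\,k+O(h)\min\{z,1/z\}\Big),$$
with an implied constant depending only on $p$.

If $z\le1/2$, the first two terms in the bracket sum to at least $\big(\frac{p-3}3-1\big)rk'\ge z$.

If $z\ge p^4$, they sum to at least $-2p^2/z$. Moreover, (3.1) gives $(1+v(\bar X))^2\le(1+3z^{1/p})^2\le25z/p^4$. Hence $|b'|\ge6p^2/z$ and $|b'|k\ge3p^2/z$.

In both cases the bracket is positive for small $h$, uniformly in $z$. This contradicts (3.3) and proves (3.2).

Finally, let $\nabla v(X)\cdot e=1$ and $s\in\mathbb R$. We insert $X_{1,2}=X\pm hse$, for which $\bar X=X+h^2se$, into (3.2). Dividing by $h^2$ and letting $h\to0$ gives $2s-s^2\nabla^2v(e,e)\le M+\delta$. Optimizing in $s$ yields $\sigma\ge1/(M+\delta)$. ∎

## 4. Rays: A Toy Model

Here we describe the geometry which governs the limit $p\to\infty$ and compute the exponents that it predicts. Lengths are scaled so that our domains will have radius close to $p$.

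### 4.1. Ray coordinates

Fix $d\ge2$ and $E\ge0$. Let $f$ be the even function with $f(0)=f'(0)=0$ and
$$f''(\rho)=c_0E\exp\big(-1/(1-4\rho^2)\big)\ \text{ for }|\rho|<\tfrac12,\qquad f''(\rho)=0\ \text{ otherwise},$$
where $c_0$ is chosen such that $f'(1/2)=E$. We also regard $f$ as a radial convex function on $\mathbb R^{d-1}$.

For $\theta=(\xi,\mu)\in S^{d-1}\subset\mathbb R^{d-1}\times\mathbb R$ and $\rho=|\xi|$ we set
$$R_1=\mu^2f''(\rho),\qquad R_2=f'(\rho)/\rho,\qquad\tau=\rho f'(\rho)-f(\rho).$$
These are smooth nonnegative functions of $\mu\in[-1,1]$. Since $f'$ is concave on $[0,1]$, it holds $R_2\ge E$. Let $K=\{(x,0):|x|\le E\}$ and
$$X(t,\theta)=(\nabla f(\xi),0)+t\theta,\qquad T(X)=\max_{|(\xi,\mu)|\le1}\big((\xi,\mu)\cdot X-f(\xi)\big).$$

**Lemma 4.1.** *The map $X(t,\theta)$ is a diffeomorphism from $(0,\infty)\times S^{d-1}$ onto $\mathbb R^d\setminus K$, with Jacobian*
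$$J=(t+R_1)(t+R_2)^{d-2}.$$
*In these coordinates $T=\tau+t$ and $\nabla T=\theta$. The eigenvalues of $\nabla^2T$ on $\theta^\perp$ are $1/(t+R_1)$ and $1/(t+R_2)$, the latter with multiplicity $d-2$.*

*Furthermore, put*
$$n=e_d-\mu\theta,\qquad H=J_t/J,\qquad \mathcal D=(t+R_1)^{-1}(\partial_\mu+\mu f''\partial_t).$$
*Then for functions $\varphi,\psi$ of $(t,\mu)$ it holds*
$$\nabla\varphi=\varphi_t\,\theta+(\mathcal D\varphi)\,n,\qquad\operatorname{div}(\varphi\theta+\psi n)=J^{-1}(J\varphi)_t+(1-\mu^2)\mathcal D\psi-\mu H\psi. \tag{4.1}$$

*Proof.* For $X\notin K$, the optimality condition in the definition of $T$ provides a representation $X=X(t,\theta)$ with $t>0$, and gives $T=\tau+t$ and $\nabla T=\theta$. Points with $t>0$ do not lie in $K$. If $X(t,\theta)=X(t',\theta')$, pairing with $\theta-\theta'$ and using the monotonicity of $\nabla f$ gives $(t+t')(1-\theta\cdot\theta')\le0$. Hence the representation is unique.

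Write $\theta=(\omega\sin\vartheta,\cos\vartheta)$ with $|\omega|=1$, and let $e_\vartheta=\partial_\vartheta\theta$. Then
$$\partial_tX=\theta,\qquad\partial_\vartheta X=(t+R_1)e_\vartheta+\mu f''\sin\vartheta\;\theta,$$
while variations of $\omega$ satisfy $dX=(t+R_2)\,d\theta$. This yields the Jacobian and the eigenvalues. Since $n=-\sin\vartheta\,e_\vartheta$, it also yields the formula for the gradient. The formula for the divergence follows from $\operatorname{div}\theta=H$, $\operatorname{div}n=-\mu H$ and $|n|^2=1-\mu^2$. ∎

### 4.2. The exponent along a ray

On each ray we define
$$F(t,\mu)=\int_0^te^{y}\,\frac{J(t-y,\mu)}{J(t,\mu)}\,dy,\qquad s(t,\mu)=\frac{F_t}F=1+\frac1F-H .$$
We will see that $F$ and $s$ are the limits of $z$ and $\sigma$.

The quotient under the integral is increasing in $t$ and at most one. Hence $s>0$ and $F\le e^t-1$. Furthermore, $F\ge ce^tt^{1-d}$ for $t\ge1$, so $s\to1$ uniformly as $t\to\infty$. Therefore
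$$a_d(E):=\inf\{s(t,\mu):t\ge1/10,\ |\mu|\le1\}\in(0,1].$$

For $E=0$ the ray coordinates are polar coordinates. In this case we write $F_d$, $s_d$ and $a_d$, and we have
$$F_d(t)=\sum_{m\ge1}\frac{(d-1)!}{(m+d-1)!}\,t^m. \tag{4.2}$$

**Proposition 4.2 (Comparison of the exponents).** *It holds*

1. $a_2>4/5$;
2. $a_d<7/10$ *and* $a_d\le4/(d+1)$ *for* $d\ge3$;
3. $a_d(E)\ge a_2-(d-2)/E$ *for* $E>0$.

*Proof.* By (4.2), $t\,s_d(t)$ is the mean of a probability distribution on $\{1,2,\dots\}$ whose consecutive weights have ratios $t/(m+d)$. In particular $s_d\ge1/t$, so that $a_d=\inf_{t>0}s_d(t)$.

(1) We have $s_2(t)=1+t/(e^t-1-t)-1/t$, which exceeds $4/5$ for $t\ge5$. For $t<5$ the same claim is equivalent to $(5-t)(e^t-1-t)<5t^2$. The left hand side equals
$$\frac52t^2+\sum_{j\ge3}\frac{5-j}{j!}t^j\le t^2\Big(\frac52+\frac t3+\frac{t^2}{24}-\frac{t^4}{720}\Big)\le t^2\Big(\frac52+\frac53+\frac5{16}\Big)<5t^2.$$
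Since $s_2\to1$ at infinity, the infimum is larger than $4/5$.

(2) Decreasing the ratios of consecutive weights decreases the mean. Hence
$$s_d(4)\le s_3(4)=\frac12+\frac8{e^4-13}<\frac7{10}.$$
For $t=(d+1)/2$ all ratios are at most $1/2$, so the mean is at most $2$ and $s_d(t)\le4/(d+1)$.

(3) Let $R=R_1$. Dropping the increasing factor $(t+R_2)^{d-2}$ from $J$ increases $F$. Using $1+R\le e^R$, we get
$$F\le\frac{(1+R)e^t-1-R-t}{t+R}\le F_2(t+R).$$
Since $H\le1/(t+R)+(d-2)/E$, it follows that $s(t,\mu)\ge s_2(t+R)-(d-2)/E$. ∎

## 5. Analysis of Approximate Eigenfunctions

We now turn the toy model into a statement about true eigenfunctions. We look for an approximate eigenfunction $\tilde u=1-U/p$ with eigenvalue $\tilde\lambda=p^{1-p}$. In terms of $U$, the equation to be solved is $\Delta_pU=(1-U/p)^{p-1}$. We fix
$$N=25d+50,\qquad t_0=p^{-N},\qquad\mathcal A=[t_0,2p]\times[-1,1].$$

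### 5.1. A class of slowly varying functions

Let $\mathcal S$ be the set of families $\varphi=\varphi_p(t,\mu)$ of smooth functions on $\mathcal A$ such that
$$\sup_{\mathcal A}|(t\partial_t)^i\partial_\mu^j\varphi|=p^{o(1)}\qquad\text{for all }i,j\ge0 .$$
This is an algebra, closed under $t\partial_t$ and $\partial_\mu$. Smooth functions of elements of $p^{-1}\mathcal S$ belong to $\mathcal S$. We define
$$Q=t_0J(t_0,\mu)+\int_{t_0}^te^{-T}J\,dt',\qquad G=\frac QJ,\qquad g=\frac{tQ_t}Q=\frac{te^{-T}}G .$$
The function $G$ is the leading part of the flux $|\nabla U|^{p-1}$.

**Lemma 5.1.** *The following statements hold.*

1. *$\log J$ and $tH$ belong to $\mathcal S$. Moreover, $t\mathcal D$ maps $\mathcal S$ into $\mathcal S$, and $\mathcal D$ maps $t\mathcal S$ into $\mathcal S$.*
2. *$c\min\{t,t^{1-d}\}\le G\le t$ and $\log G\in\mathcal S$. Each derivative $(t\partial_t)^i\partial_\mu^jg$ is bounded by $p^{o(1)}e^{-t/2}$.*
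3. *If $\varphi\in\mathcal S$, then $\int_{t_0}^t\varphi\,dt'\in t\mathcal S$ and $Q^{-1}\int_{t_0}^tQ\varphi\,dt'/t'\in\mathcal S$.*

*Proof.* (1) Assume $E>0$, the case $E=0$ being immediate. On its support, $f''$ is a multiple of $\exp(-1/(4\mu^2-3))$ and is comparable to $R_1$. Hence, for every $\gamma\in(0,1)$,
$$|\partial_\mu^jf''|+|\partial_\mu^jR_1|\le C_{j,\gamma}R_1^{1-\gamma}\le C_{j,\gamma}\,t_0^{-\gamma}(t+R_1).$$
Together with $R_2\ge E$, this shows that $\log(t+R_i)$, $t/(t+R_i)$ and $\mu f''/(t+R_1)$ lie in $\mathcal S$. The assertions follow.

(2) The function $J$ is increasing in $t$ and satisfies $J(\ell t)\le\ell^{d-1}J(t)$ for $\ell\ge1$. This gives the bounds on $G$, and hence $g\le C(1+t)^de^{-t}$.

By (1), $|\partial_\mu^j(e^{-T}J)|\le p^{o(1)}e^{-T}J$, and therefore
$$|\partial_\mu^jQ|\le p^{o(1)}Q. \tag{5.1}$$
The bounds on the derivatives of $g$ follow by induction from (5.1) and $t\partial_tg=g(1+tH-t-g)$. Since $t\partial_t\log Q=g$, we obtain $\log Q\in\mathcal S$.

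(3) Let $I$ denote the second expression. Its $\mu$-derivatives are $p^{o(1)}$ by (5.1), because $Q$ is increasing in $t$ and $\int_{t_0}^{2p}dt/t\le C\log p$. The other derivatives are controlled by $t\partial_tI=\varphi-gI$. The first expression is treated in the same way after division by $t$. ∎

### 5.2. An iteration for the approximate eigenfunction

Let $V=\int_{t_0}^t\log G\,dt'\in t\mathcal S$. We make the ansatz
$$U=T+\frac Vp+\frac W{p^2},\qquad W\in t\mathcal S,\quad W(t_0,\cdot)=0. \tag{5.2}$$

**Proposition 5.2 (Approximate solution).** *There is $W$ as in (5.2) such that, for large $p$,*
$$0\le\Delta_pU-(1-U/p)_+^{p-1}\le2p^{-N}\quad\text{on }\mathcal A. \tag{5.3}$$
*Furthermore, $|\nabla U|^j=(1+o(1))G$ uniformly on $\mathcal A$ for $j=p-1$ and $j=p$. If $E=0$, then $U$ is radial.*

*Proof.* We write $m$ for elements of $\mathcal S$ which do not depend on $W$. We write $\mathcal N$ for maps $t\mathcal S\to\mathcal S$ satisfying
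$$\mathcal N[W+p^{-j}Z]-\mathcal N[W]\in p^{-j}\mathcal S\qquad\text{for all }W,Z\in t\mathcal S,\ j\ge0. \tag{5.4}$$
Both may change from one occurrence to the next. The maps $W\mapsto W_t$ and $W\mapsto\mathcal DW$ have property (5.4). It is preserved by sums, products, the operators $t\partial_t$ and $t\mathcal D$, and by applying smooth functions to $p^{-1}\mathcal N$.

By (4.1) and $\nabla T=\theta$,
$$\nabla U=\Big(1+\frac{\log G}p+\frac{W_t}{p^2}\Big)\theta+\Big(\frac{\mathcal DV}p+\frac{\mathcal DW}{p^2}\Big)n .$$
Taylor's formula gives $(p-2)\log|\nabla U|=\log G+p^{-1}(W_t+m)+p^{-2}\mathcal N$. This proves the claim on $|\nabla U|^j$, and it shows
$$|\nabla U|^{p-2}\nabla U=G\Big(1+\frac{W_t+m}p+\frac{\mathcal N}{p^2}\Big)\theta+G\Big(\frac mp+\frac{\mathcal N}{p^2}\Big)n .$$
We take the divergence, using (4.1), $JG=Q$ and $t\mathcal D\log G\in\mathcal S$. With $\mathcal LW:=tQ^{-1}(QW_t)_t$ we obtain
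$$\frac tG\,\Delta_pU=g+\frac{\mathcal LW+m}p+\frac{\mathcal N}{p^2}. \tag{5.5}$$

Let $\kappa=\kappa_0(t/\log^2p)$, where $0\le\kappa_0\le1$ is smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. On the support of $\kappa$ we have $t=p^{o(1)}$, and so
$$(p-1)\log(1-U/p)=-T+p^{-1}m+p^{-2}\mathcal N$$
there. Since $(1-\kappa)g\in p^{-1}\mathcal S$ by Lemma 5.1, it follows that
$$\frac tG\,\kappa\,(1-U/p)^{p-1}=g+\frac mp+\frac{\mathcal N}{p^2}. \tag{5.6}$$
Subtracting (5.6) from (5.5), we find fixed $m$ and $\mathcal N$ such that
$$\frac tG\Big(\Delta_pU-\kappa(1-U/p)^{p-1}\Big)=\frac1p\Big(\mathcal LW+m+\frac1p\mathcal N[W]\Big). \tag{5.7}$$

By Lemma 5.1(3), two integrations from $t_0$ define a linear right inverse $\mathcal L^{-1}:\mathcal S\to t\mathcal S$. We iterate
$$W_0=0,\qquad W_{j+1}=\mathcal L^{-1}\big(p^{1-N}-m-p^{-1}\mathcal N[W_j]\big).$$
By (5.4) and induction, $W_{j+1}-W_j\in p^{-j}t\mathcal S$. For $W=W_N$, the right hand side of (5.7) therefore equals
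$$p^{-N}+p^{-2}\big(\mathcal N[W_N]-\mathcal N[W_{N-1}]\big)\in p^{-N}+p^{-N-1}\mathcal S .$$
For large $p$ it lies between $p^{-N}/2$ and $2p^{-N}$.

It remains to remove the cutoff. For $t\ge\log^2p$ we have $U\ge t/2$, so $(1-U/p)_+^{p-1}\le e^{-t/4}$. This is smaller than every power of $1/p$, whereas $cp^{-d}\le G/t\le1$ on $\mathcal A$. Hence (5.3) holds. If $E=0$, no quantity in the construction depends on $\mu$. ∎

We call $\mathcal C=K\cup\{t\le t_0\}$ the *core* and extend $U$ continuously by $U=T$ on $\mathcal C$. Our domain is
$$\Omega_p^E:=\mathcal C\cup\{t_0<t<2p,\ U<p\}.$$
By (4.1) and Lemma 5.1, on $\mathcal A$ it holds $U\ge0$, $U=t+O(p^{o(1)})$, and
$$\nabla U=\theta+O(p^{-1+o(1)}),\qquad\nabla^2U=\nabla^2T+O(p^{-1+o(1)}/t). \tag{5.8}$$
Consequently, $\partial\Omega_p^E$ is a smooth graph $t=p+O(p^{o(1)})$ over the sphere, with principal curvatures $(1+o(1))/p$. Hence $\Omega_p^E$ is strictly convex. For $E=0$ it is a ball.

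### 5.3. Stability of the Rayleigh quotient

From now on, $u,\lambda,v,q,z,\sigma$ refer to $\Omega=\Omega_p^E$. We put $\tilde u=1-U/p$, $\tilde v=-\log\tilde u$ and $\tilde q=\nabla\tilde v$.

**Lemma 5.3 (Small energy gap).** *It holds $|\lambda/\tilde\lambda-1|\le Cp^{d-N}$ and*
$$\int_\Omega\tilde u^p\,\mathcal B(\tilde q,q)\le C\tilde\lambda\,p^{d-N}. \tag{5.9}$$

*Proof.* The core has volume at most $Ct_0$, and $|\nabla U|\le1$ in it. Its boundary has area at most $C$, and the exterior gradient satisfies $|\nabla U|^{p-1}\le2t_0$ there. Outside the core, (5.3) reads
$$\tilde\lambda\tilde u^{p-1}\le-\Delta_p\tilde u\le\tilde\lambda(\tilde u^{p-1}+2p^{-N}).$$
Multiplying by $\tilde u\le1$ and integrating by parts gives
$$\int_\Omega|\nabla\tilde u|^p\le\tilde\lambda\Big(\int_\Omega\tilde u^p+Cp^{d-N}\Big). \tag{5.10}$$
Since $\int\tilde u^p\ge c$, we get $\lambda\le\tilde\lambda(1+Cp^{d-N})$.

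For the lower bound, normalize $\|u\|_p=1$ and extend $u$ by zero. Morrey's inequality on a unit ball $B$ has a constant which is uniform for $p\ge2d$. It gives $u\le|B|^{-1/p}+C\lambda^{1/p}\le1+C/p$, so $u^p\le C$.

We integrate (2.2) over $\Omega\setminus\mathcal C$ with $\varphi=u$ and $\psi=\tilde u$. The ratio $u/\tilde u$ is bounded near $\partial\Omega$, and $\tilde u^{1-p}\le C$ on $\partial\mathcal C$. Hence
$$\lambda\ge\tilde\lambda\int_{\Omega\setminus\mathcal C}u^p-C\tilde\lambda t_0\ge\tilde\lambda(1-Ct_0).$$

Finally, $\tilde u^p/u^{p-1}$ is an admissible test function for $u$, because $\nabla u\neq0$ on $\partial\Omega$. By (2.2), the left hand side of (5.9) equals $\int|\nabla\tilde u|^p-\lambda\int\tilde u^p$. The claim follows from (5.10) and the lower bound on $\lambda$. ∎

The concavity exponent depends on second derivatives, so we need to upgrade this integral estimate. Here the convexity of $v$ and the large value of $N$ come into play.

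**Proposition 5.4 (Convergence of the Hessians).** *On the set $\{1/10\le t\le\log^2p\}$ it holds $\nabla^2v>0$ for large $p$ and, uniformly,*
$$z=(1+o(1))F(t,\mu),\qquad\sigma=s(t,\mu)+o(1).$$

*Proof.* We use the nested regions
$$\mathcal R_j=\Big\{\frac{2^{j-3}}{10}\le t\le(4-j)\log^2p\Big\},\qquad j=1,2,3,$$
so that $\mathcal R_3$ is the set in the statement. The function $t$ has bounded gradient, so each region contains a neighborhood of fixed size of the next one.

*Step 1: gradients.* On $\mathcal R_1$ we have $p|\tilde q|=1+o(1)$ and $|\nabla\tilde q|\le C/p$, as well as
$$\tilde u^p|\tilde q|^p=p^{-p}|\nabla U|^p\ge p^{-p-1}.$$
Thus (2.3) and (5.9) imply
$$\int_{\mathcal R_1}\min\{p|q-\tilde q|,1/p\}^2\le Cp^{d+1-N}.$$
Let $\varrho=p^{-21}$. The subset of $\mathcal R_1$ on which $|q-\tilde q|>\varrho/p$ has measure at most $Cp^{d+43-N}=o(\varrho^d)$.

Given $X\in\mathcal R_2$, write $q(X)-\tilde q(X)=\ell e$ with $\ell\ge0$ and $|e|=1$. Choose $Y$ outside the exceptional set with $|Y-X-\varrho e|\le\varrho/4$. Since $q$ is monotone,
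$$\tfrac34\varrho\,\ell\le(q(X)-\tilde q(X))\cdot(Y-X)\le(q(Y)-\tilde q(X))\cdot(Y-X)\le C\varrho^2/p .$$
Therefore $|q-\tilde q|\le Cp^{-22}$ on $\mathcal R_2$.

By the definitions of $Q$ and $F$, on $\mathcal R_1$ it holds $G=e^{-T}F\,(1+O(t_0))$. Lemma 5.3 gives $\Lambda^p=(1+o(1))p^{-p}$. Hence, on $\mathcal R_2$,
$$z=(1+o(1))\,|\nabla U|^p(1-U/p)^{-p}=(1+o(1))\,Ge^T=(1+o(1))F .$$
In particular, $z\ge c$ there.

*Step 2: Hessians.* Since $\nabla^2v\ge0$ and $A\ge I$, equation (2.1) gives $|\nabla^2v|\le C/p$ on $\mathcal R_2$. Hence $A(q)$ has gradient at most $Cp$, and the right hand side of (2.1) has bounded gradient.

Fix $X_0\in\mathcal R_3$ and substitute $X=X_0+p^{-2}A(q(X_0))^{1/2}Y$ with $|Y|\le1$. Then $v$, minus its tangent plane at $X_0$, is a bounded solution of a linear equation in $Y$. The coefficient matrix is the identity at $Y=0$ and has Lipschitz constant at most $Cp^{-1/2}$. The right hand side has bounded Lipschitz norm.

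The interior Schauder estimate [7] now shows that $\nabla^2v$ has $C^{1/2}$ seminorm at most $Cp^5$ on the ball of radius $p^{-2}/2$ around $X_0$. The same bound holds for $\nabla^2\tilde v$. Taking difference quotients of $q-\tilde q$ with step $\eta=p^{-18}$, we find
$$|\nabla^2v-\nabla^2\tilde v|\le C\big(p^{-22}/\eta+p^5\eta^{1/2}\big)\le Cp^{-4}\quad\text{on }\mathcal R_3. \tag{5.11}$$

*Step 3: the exponent.* Consider the matrix
$$\mathcal M:=p(p-U)\nabla^2\tilde v=p\nabla^2U+\frac p{p-U}\nabla U\otimes\nabla U$$
on $\mathcal R_3$, in the splitting $\mathbb R\theta\oplus\theta^\perp$. Since $\theta$ is constant along rays, its $\theta\theta$ entry is
$$1+(\log G)_t+o(1)=1+\frac{e^{-T}}G-H+o(1)=s+o(1).$$
By (5.8) and Lemma 4.1, the mixed entries are $O(p^{o(1)})$ and the block on $\theta^\perp$ is at least $cp/\log^2p$. As $s\ge a_d(E)>0$, we conclude that $\mathcal M\ge cI$ and $\theta^T\mathcal M^{-1}\theta=1/s+o(1)$.

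Thus $\nabla^2\tilde v\ge cp^{-2}I$, and (5.11) gives $p^2\nabla^2v=(1+o(1))\mathcal M$ as quadratic forms. Since $pq=\theta+o(1)$, it follows that $1/\sigma=1/s+o(1)$. As $s$ is bounded on $\mathcal R_3$, this concludes the proof. ∎

### 5.4. Convergence of the exponents

We can now combine the local information with the maximum principle from Section 3.

**Theorem 5.5 (Limit of the concavity exponent).** *For every $d\ge2$ and $E\ge0$ it holds*
$$\lim_{p\to\infty}\alpha_p(\Omega_p^E)=a_d(E).$$
*In particular, $\alpha_p(B^d)\to a_d$.*

*Proof.* Since $\alpha_p(\Omega)\le\sigma$ at every noncritical point, Proposition 5.4 gives $\limsup\alpha_p(\Omega_p^E)\le a_d(E)$.

For the converse we show that $\{1/4<z<2p^4\}\subset\mathcal R_3$ for large $p$.

On $\{t=1/10\}$ we have $F\le e^{1/10}-1<1/9$, and hence $z<1/8$. The same bound holds in the region enclosed by this surface. Indeed, starting from a point $X$ of that region and moving in the direction $q(X)$, the directional derivative of $v$ does not decrease until we reach the surface.

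On $\{t=\log^2p\}$, the angle between $q$ and $\theta$ is $O(p^{-1+o(1)})$. Therefore
$$(q\cdot\theta/\Lambda)^p=(1+o(1))F>2p^4$$
there. By convexity, $q\cdot\theta$ does not decrease along rays. Hence $z>2p^4$ at all points of $\Omega$ with $t\ge\log^2p$. This proves the inclusion.

Let $M>1/a_d(E)\ge1$. By Proposition 5.4, $\nabla^2v>0$ and $\sigma\ge1/M$ on $\mathcal R_3$ for large $p$. Moreover, $\Lambda\operatorname{diam}\Omega\to2$. Proposition 3.2 yields $\liminf\alpha_p(\Omega_p^E)\ge1/M$, and we let $M\downarrow1/a_d(E)$. ∎

**Theorem 5.6 (Failure of Lindqvist's conjecture).** *For every $d\ge3$ there is $p_0(d)$ with the following property. For each $p\ge p_0(d)$ there exists a smooth, strictly convex domain of revolution $\Omega\subset\mathbb R^d$ with*
$$\alpha_p(\Omega)>\frac45>\frac7{10}>\alpha_p(B^d).$$
*Furthermore, with the supremum taken over bounded convex domains in $\mathbb R^d$,*
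$$\liminf_{p\to\infty}\ \sup_\Omega\ \frac{\alpha_p(\Omega)}{\alpha_p(B^d)}\ \ge\ \frac{a_2}{a_d}\ >\ \frac{d+1}5 .$$

*Proof.* Choose $E$ so large that $a_2-(d-2)/E>4/5$ and take $\Omega=\Omega_p^E$. The first assertion follows from Theorem 5.5 and Proposition 4.2. The second one follows in the same way by letting $E\to\infty$ after $p\to\infty$. ∎

**Remark 5.7 (Local optimality).** The domains $p^{-1}\Omega_p^E$ lie within Hausdorff distance $p^{-1+o(1)}$ of the unit ball, and their principal curvatures tend to one. This is consistent with [14], where $p$ is fixed. It shows that, for $d\ge3$, the neighborhood in which the ball is optimal must shrink as $p\to\infty$.

## 6. Conclusion and Outlook

In this work we showed that, in every dimension $d\ge3$ and for all large $p$, balls do not maximize the concavity exponent of the first eigenfunction of the $p$-Laplacian. As $p\to\infty$, small deformations of the $d$-dimensional ball come arbitrarily close to the limiting exponent $a_2$ of the planar disc, independently of $d$. The ball itself only reaches $a_d\le4/(d+1)$.

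Our proof does not give an explicit value of $p_0(d)$, and it says nothing about the Laplacian. It also gives no counterexample in the plane, where the ray leaving the tip of $K$ behaves exactly like a ray of the disc. Future work could determine the set of exponents $p$ for which the conjecture fails in $\mathbb R^3$, and decide whether $\sup_\Omega\alpha_p(\Omega)$ converges to $a_2$ in every dimension.
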